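\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\SI{\mathbb{S}}
\newcommand\orb{\mathcal{O}}
\newcommand\torb{\tilde{\mathcal{O}}}
\newcommand\tS{\tilde\Sigma}
\newcommand\hG{\hat\Gamma}
\newcommand\cK{\mathcal{K}}
\newcommand\fr{\mathfrak}
\DeclareMathOperator{\Bd}{bd}
\DeclareMathOperator{\clo}{Cl}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\leng}{length}
\newcommand\GL{\mathsf{GL}}
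\newcommand\SL{\mathsf{SL}}
\newcommand\PGL{\mathsf{PGL}}

\begin{document}

\title[Radial ends and Siegel cones]
{The classification of radial ends of properly convex real projective orbifolds by Siegel cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An end of a properly convex real projective orbifold is radial if it is foliated by
concurrent segments. Choi classified such ends under conditions on the eigenvalues of the
holonomy and on the end fundamental group. We prove a structure theorem with neither kind of
condition: after at most one change of vertex, every radial end has a neighborhood that is a
Siegel cone over a properly convex base. Under the uniform middle-eigenvalue condition alone,
we deduce that a radial end is a cusp, is of generalized lens type, or belongs to a third
family, in which the base is a symmetric cone and the end fundamental group is an extension
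of an arithmetic group by a lattice. The third family occurs, first in dimension four.
We also exhibit a strongly irreducible $5$-manifold whose radial ends satisfy the transverse
weak middle-eigenvalue condition and are not quasi-joined. The main tools are the commutator
argument of Zassenhaus and the theorem of J\"orgens, Calabi, and Pogorelov.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminary definitions.}

\subsubsection{Radial and totally geodesic ends.}
We use the terminology of Choi \cite{Ch13}. Let $V=\bR^{n+1}$, $n\ge 2$, and let $\SI(X)$ denote
the set of rays of a cone $X$. Let $\orb$ be a properly convex real projective $n$-orbifold. Its
universal cover is $\torb=\SI(\Omega)$, where $\Omega\subset V$ is an open convex cone containing
no line. A \emph{p-end} $\tilde E$ is a lift of an end of $\orb$, and $\Gamma$ will always denote
its stabilizer in $\pi_1(\orb)$. A \emph{p-end-neighborhood} is a $\Gamma$-invariant open subset of
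$\torb$ that contains the corresponding lift of an end-neighborhood.

We consider ends with a neighborhood that is a closed orbifold times an interval.
Such a p-end is \emph{totally geodesic}, or a \emph{p-T-end}, if it is compactified by an
\emph{ideal boundary}: a convex domain in $\Bd\torb$, open in a hyperspace, on which $\Gamma$ acts
properly discontinuously and cocompactly. It is \emph{radial}, or a \emph{p-R-end}, if the
intervals lift to segments ending at one $\Gamma$-fixed point of $\Bd\torb$, the \emph{vertex}.

For a p-R-end, choose a vector $v$ representing the vertex, and lift $\Gamma$ to $\GL(V)$ so that it
preserves $\Omega$ and \emph{fixes $v$}. We keep the following notation throughout.
\begin{itemize}
\item $W=V/\bR v$, and $D\subset W$ is the image of $\Omega$. The group $\Gamma$ acts properly
discontinuously and cocompactly on the space of directions $\tS=\SI(D)$ \cite[\S3.1]{Ch13}.
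\item $L$ is the largest linear subspace of $\clo(D)$, and $m=\dim L$.
\item $W_0=W/L$, and $C\subset W_0$ is the image of $D$. It is a properly convex open cone, which
we call the \emph{base}. We put $K=\SI(C)$. The fibers of $\tS\to K$ are complete affine
$m$-spaces, called the \emph{leaves}.
\item $A_\gamma$ is the map induced by $\gamma$ on $W_0$.
\end{itemize}
The end is \emph{complete affine} (CA) if $K$ is a point, \emph{properly convex} (PC) if $m=0$,
and \emph{NPCC} in the remaining cases.

A \emph{cusp} is an end with a neighborhood projectively equivalent to a cusp of a hyperbolic
orbifold. A \emph{lens} is a properly convex domain bounded by two smooth strictly convex open
$(n-1)$-cells. A p-T-end is of \emph{lens type} if its ideal boundary lies in an invariant lens
with compact quotient, one half of which is in $\torb$. A p-R-end is of \emph{generalized lens
type} if it has a p-end-neighborhood that is the cone from the vertex over an invariant lens whose
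closure misses the vertex; here the cell farther from the vertex is only required to be convex.

\subsubsection{The eigenvalue conditions.}
Let $r(\cdot)$ denote the spectral radius. The translation length of $\gamma$ for the Hilbert metric
of $K$ is $\leng_K(\gamma)=\log\big(r(A_\gamma)\,r(A_\gamma^{-1})\big)$ \cite[\S2]{CLT}.
Since the eigenvalue at $v$ is $1$, Choi's conditions take the following forms.
\begin{itemize}
\item The \emph{transverse weak middle-eigenvalue condition} says that $r(A_\gamma)\ge1$ for all
$\gamma\in\Gamma$.
\item The \emph{uniform middle-eigenvalue condition} says that, for some $M\ge 1$,
\begin{equation}\label{eq:umec}
M^{-1}\leng_K(\gamma)\le \log r(\gamma)\le M\leng_K(\gamma)\quad\hbox{for all }\gamma\in\Gamma .
\end{equation}
For a p-T-end, $K$ is replaced by the ideal boundary, and $\Gamma$ is lifted so as to fix the linear
form defining its hyperspace.
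\end{itemize}
Since $\leng_K(\gamma)=\leng_K(\gamma^{-1})$, condition \eqref{eq:umec} implies the following
qualitative one:
\begin{equation}\tag{P}\label{eq:P}
\hbox{if $\gamma_i\in\Gamma$ and $r(\gamma_i)$ is bounded, then $r(\gamma_i^{-1})$ is bounded.}
\end{equation}

\subsubsection{Siegel cones.}
``Homogeneous'' for a function will mean positively homogeneous of degree one.
Let $Q$ be a linear map from $W_0$ to the symmetric $m\times m$-matrices such that $Q(a)$ is positive
definite for $a\in C$. Let $g:C\to\bR$ be convex and homogeneous. The \emph{Siegel cone} is
\[
\Omega(Q,g)=\Big\{(a,b,t)\in C\times\bR^m\times\bR \;\Big|\; t>\tfrac12\, b\cdot Q(a)^{-1}b+g(a)\Big\}.
\]
It is properly convex, because $\frac12 b\cdot Q(a)^{-1}b=\sup_y\,(y\cdot b-\frac12y\cdot Q(a)y)$.
It is preserved by the group $N_Q\cong\bR^m$ of maps
\[
n_y(a,b,t)=\big(a,\; b+Q(a)y,\; t+y\cdot b+\tfrac12\,y\cdot Q(a)y\big),\qquad y\in\bR^m .
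\]
For $g=0$, the dual cone is the cone over a real Siegel domain of Vinberg \cite{Vin}; hence the name.

\begin{definition}\label{def:siegel}
A p-R-end is of \emph{Siegel type} if, in linear coordinates $(a,b,t)$ with $v=(0,0,1)$, some
$\SI(\Omega(Q,g))$ is a p-end-neighborhood and $\Gamma$ normalizes $N_Q$.
It is of \emph{arithmetic Siegel type} if, in addition, it is NPCC and the following hold.
\begin{itemize}
\item $C=\{a\mid Q(a)\hbox{ is positive definite}\}$, and $C$ is symmetric, i.e., homogeneous and
self-dual.
\item $\Gamma\cap N_Q$ is a lattice in $N_Q$, and $\Gamma/(\Gamma\cap N_Q)$ acts properly
discontinuously and cocompactly on $K$.
\item The image of $\Gamma$ in $\mathrm{Aut}(\Gamma\cap N_Q)=\GL(m,\bZ)$ has finite index in the
group of integer points of its Zariski closure.
\item $g$ extends continuously to $\clo(C)$.
\end{itemize}
\end{definition}

\subsection{Main results.}
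The first theorem assumes nothing about the eigenvalues, the group $\Gamma$, or the holonomy of $\orb$.

\begin{theorem}\label{thm:A}
Let $\tilde E$ be a p-R-end of a properly convex real projective orbifold. Then one of the following
holds.
\begin{itemize}
\item[(i)] $\tilde E$ is of Siegel type.
\item[(ii)] There are linear coordinates $(a,b,s,t)\in W_0\times\bR^{m-1}\times\bR\times\bR$ with
$v=(0,0,0,1)$ in which a p-end-neighborhood is given by
\begin{equation}\label{eq:log}
a\in C,\quad t>0,\quad s>\tfrac12\,b\cdot Q(a)^{-1}b+g(a)-\alpha(a)\log\frac{t}{\alpha(a)} .
\end{equation}
Here $Q$ and $g$ are as above, and $\alpha$ is a linear form positive on $C$. Moreover, $\tilde E$ is
also radial with vertex $v'=(0,0,1,0)$, and for this vertex it is of Siegel type with base
$C\times\bR_+$.
\end{itemize}
If the transverse weak middle-eigenvalue condition or \eqref{eq:P} holds, then {\rm(i)} holds.
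\end{theorem}

For CA ends, the two cases give the cusps and the generalized cusps of type one of \cite{BCL}.
For PC ends the theorem is a tautology. Its content is that all the non-properly-convex directions of
any radial end are governed by one linear family $Q$ of quadratic forms and at most one logarithm.

The second theorem is the classification under the uniform condition.

\begin{theorem}\label{thm:B}
Let $\tilde E$ be a p-R-end of a properly convex real projective orbifold. Suppose that it satisfies
the uniform middle-eigenvalue condition, or only \eqref{eq:P}. Then it satisfies \eqref{eq:umec}, and
exactly one of the following holds.
\begin{itemize}
\item[(i)] $\tilde E$ is CA and is a cusp.
\item[(ii)] $\tilde E$ is PC and is of generalized lens type.
\item[(iii)] $\tilde E$ is NPCC and is of arithmetic Siegel type.
\end{itemize}
Conversely, every p-R-end of arithmetic Siegel type satisfies \eqref{eq:umec}, and such ends exist for
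every even $n\ge4$. A p-T-end satisfying \eqref{eq:umec} is of lens type.
\end{theorem}

A group is \emph{admissible} if it is virtually a product of hyperbolic groups and a free abelian group.

\begin{corollary}\label{cor:adm}
Case {\rm(iii)} of Theorem \ref{thm:B} does not occur if $n\le3$, or if every abelian normal subgroup of
$\Gamma$ has a centralizer of finite index. The latter holds when $\Gamma$ is admissible.
\end{corollary}

Strong irreducibility does not force the Siegel cones to be the quasi-joins of \cite[\S10.2]{Ch13}.

\begin{theorem}\label{thm:C}
There is a strongly tame properly convex $5$-manifold with strongly irreducible holonomy, all of whose
ends are NPCC radial ends that satisfy the transverse weak middle-eigenvalue condition and are not
quasi-joined.
\end{theorem}

\subsubsection{Some motivations and earlier work.}
The main result of \cite{Ch13} assumes \eqref{eq:umec}, admissible end groups, and strongly irreducible
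holonomy, and concludes that the ends are cusps or of lens type. That work was revised in
\cite{ChI,ChII,ChIII} and in the monograph \cite{ChB}. There, NPCC ends are treated under the transverse
weak middle-eigenvalue condition and further hypotheses, with the conclusion that they are quasi-joined.
The problem of dropping the eigenvalue condition is raised after Theorem 1.1 of \cite{ChIII} and in the
preface of \cite{ChB}. Theorem \ref{thm:A} drops it. Theorem \ref{thm:B} drops the other two hypotheses
of \cite{Ch13} and determines the ends that then appear.

Cases (i) and (ii) of Theorem \ref{thm:B} and the statement on T-ends are, under \eqref{eq:umec},
essentially due to Choi \cite{ChII}, \cite[Chapter 5]{ChB}; for cusps see also \cite{CLT,CM}. We include
short proofs, which use only \eqref{eq:P}. Related results on affine and coaffine deformations of convex
cones are in \cite{Ab,BF,NS}. Generalized cusps with virtually nilpotent group and compact boundary were
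classified by Ballas, Cooper, and Leitner \cite{BCL}, following \cite{CLT18}. Fl\'echelles \cite{Fl} has
constructed a generalized cusp whose group is solvable and not virtually nilpotent.

The manifold of Theorem \ref{thm:C} is a classical locally symmetric space. It satisfies the hypotheses of
\cite[Theorem 1.1]{ChIII} as stated there, so that statement needs a further assumption. The action on
$W_0$ is treated as semisimple in \cite{Ch13,ChIII}, and in our example it is not. We make no claim about
the version in \cite{ChB}.

The plan of finding a Lie group that acts transitively on the leaves, and of shrinking the neighborhood
until it is invariant, is Choi's \cite[\S11]{Ch13}; it uses the syndetic hulls of Fried and Goldman
\cite{FG}. We construct the group differently, without Riemannian foliations or eigenvalue conditions.

Three questions are not treated here. We do not decide which cocycles admit a convex function $g$ when
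\eqref{eq:P} fails. We do not discuss the passage from generalized lens type to lens type, which depends
on the rest of $\orb$. Finally, we do not know whether an arithmetic Siegel end occurs in a strongly tame,
strongly irreducible orbifold whose ends are all radial or totally geodesic.

\subsection{Outline.}
In Part 1, Section \ref{sec:prelim} contains the linear algebra, and Section \ref{sec:ex} gives examples
and proves Theorem \ref{thm:C}.
In Part 2, Section \ref{sec:leaf} constructs a nilpotent group that is normalized by $\Gamma$ and acts
simply transitively on the leaves. Section \ref{sec:form} finds its matrix form and proves Theorem
\ref{thm:A}.
In Part 3, Section \ref{sec:est} derives estimates from \eqref{eq:P}, Section \ref{sec:npcc} treats the
NPCC ends, and Section \ref{sec:proofB} proves Theorem \ref{thm:B}.

\part{Preliminaries and examples}

\section{Preliminaries}\label{sec:prelim}

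Let $\tilde E$ be a p-R-end, and choose a splitting $V=W\oplus\bR v$. Since $v\in\clo(\Omega)$ and $\Omega$
contains no line,
\[\Omega=\{(w,t)\mid w\in D,\ t>f(w)\}\]
for a convex homogeneous function $f:D\to\bR$. Since $v\in\Bd\Omega$, we have $W_0\neq0$. For $a\in C$, let
$L_a\subset D$ be the fiber over $a$. It is an affine space parallel to $L$, and it maps bijectively onto
a leaf.

Let $\mathcal G$ be the closed subgroup of $\GL(V)$ fixing $v$ and preserving $D$. It acts on homogeneous
functions on $D$ by moving their graphs; we write $h\cdot f$. We call a function \emph{equivariant} if its
graph is invariant. If $f_1\ge f$ is continuous, homogeneous, and $\Gamma$-equivariant, then $\{t>f_1\}$
defines a p-end-neighborhood, because $\tS/\Gamma$ is compact.

We use the Perron--Frobenius theorem in this form: if a linear automorphism $h$ preserves a properly convex
open cone, then $\varphi\circ h=r(h)\varphi$ for some nonzero linear form $\varphi$ that is nonnegative on
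the cone. The next lemma is an unconditional form of the eigenvalue estimate in \cite[\S9]{Ch13}.

\begin{lemma}\label{lem:PF}
If $h\in\mathcal G$ preserves $\Omega$, then $r(h)=\max\{1,r(A_h)\}$.
\end{lemma}
\begin{proof}
The inequality $\ge$ is clear. Take $\varphi$ as above. If $\varphi(v)\ne0$, then $r(h)=1$. Otherwise
$\varphi$ is a form on $W$ that is nonnegative on $D$. It then vanishes on $L$, and $r(h)$ is an eigenvalue
of $A_h$.
\end{proof}

The Lie algebra of $N_Q$ consists of the maps $X_y(a,b,t)=(0,Q(a)y,y\cdot b)$.

\begin{lemma}\label{lem:norm}
Suppose that $D=C\times\bR^m$ and that $h\in\mathcal G$ normalizes $N_Q$. Then $h$ is, in a unique way, the
product of an element of $N_Q$ and a map
\begin{equation}\label{eq:levi}
(a,b,t)\mapsto(Aa,\,Bb,\,t+\tau(a)),\qquad\hbox{where } Q(Aa)=BQ(a)B^T
\end{equation}
and $\tau$ is a linear form. The map \eqref{eq:levi} conjugates $X_y$ to $X_{B^{-T}y}$.
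\end{lemma}
\begin{proof}
We have $h(a,b,t)=(Aa,\,Bb+Pa,\,t+y\cdot b+\tau(a))$. Replacing $h$ by $hn_{-y}$, we may assume that $y=0$.
The relation $hX_z=X_{z'}h$ reads
\[BQ(a)z=Q(Aa)z',\qquad z\cdot b=z'\cdot(Bb+Pa).\]
Hence $z=B^Tz'$, $P=0$, and $Q(Aa)=BQ(a)B^T$. No $n_y$ with $y\neq 0$ has the form \eqref{eq:levi}, which
gives the uniqueness.
\end{proof}

\section{Examples of ends}\label{sec:ex}

\begin{example}\label{ex:arith}
Suppose that $C=\{a\mid Q(a)\hbox{ is positive definite}\}$ is properly convex. Let $G$ be a group of maps
\eqref{eq:levi} with $\tau=0$ that acts cocompactly on $K$ and normalizes a lattice $N_\bZ\subset N_Q$.
The matrices $B$ form a discrete group, so $G$ acts properly discontinuously on $K$. Then
$\Gamma=N_\bZ\rtimes G$ acts properly discontinuously and cocompactly on $\SI(C\times\bR^m)$, and
$\SI(\Omega(Q,0))/\Gamma$ is a properly convex orbifold with a radial end. Here are two instances.
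\begin{itemize}
\item Take a totally real number field of degree $d\ge2$. Let $C=\bR_+^d$ and $Q(a)=\mathrm{diag}(a)$. Let
$N_\bZ$ be the ring of integers, let $B$ run over the totally positive units acting diagonally, and let
$A=B^2$. The action on $K$ is cocompact by Dirichlet's unit theorem. Here $n=2d$. For $d=2$ the
cross-section of the end is a Sol $3$-manifold.
\item Take a central division algebra of degree $k\ge2$ over $\bQ$ that splits over $\bR$, and an order
$N_\bZ\subset M_k(\bR)=\bR^m$ in it. Let $C$ be the cone of positive definite $k\times k$-matrices, and
$Q(a)y=ay$. The units $u$ of norm one form a cocompact lattice in $\SL(k,\bR)$. They act by
$Aa=u^{-T}au^{-1}$ and $Bb=u^{-T}b$.
\end{itemize}
Such pairs $(C,Q)$ are familiar from the theory of symmetric domains \cite{Sa}.
\end{example}

\begin{example}
This NPCC end violates the transverse weak middle-eigenvalue condition for every choice of vertex. Let
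$C=\{a_3>0,\ 2a_1a_3>a_2^2\}$, $m=1$, and $Q(a)=a_3$. The cone $\Omega(Q,0)$ is preserved by $N_Q$, by the maps
\[a\mapsto(a_1+xa_2+\tfrac12x^2a_3,\ a_2+xa_3,\ a_3),\qquad x\in\bR,\]
and by $\mathrm{diag}(q^2,q,1,q^{-1},q^{-2})$, $q>0$, in the coordinates $(a_1,a_2,a_3,b,t)$. These generate a
copy of Sol acting simply transitively on $\tS$, so any lattice in it gives a radial end. The only rays of
the closed cone fixed by the lattice are the $a_1$-axis and the $t$-axis. Each is the attracting point of
some element. The leaves form the Riemannian flow of Carri\`ere \cite{Ca}.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $x\mapsto\bar x$ be the conjugation of $\bQ(\sqrt2)$, and let $I'$ be the $3\times3$ antidiagonal matrix
of ones. The group $\{u\in\SL(3,\bZ[\sqrt2])\mid \bar u^TI'u=I'\}$ is an arithmetic lattice of $\bQ$-rank one
in $\SL(3,\bR)$ \cite[\S6.6]{Mor}. Let $\Omega$ be the cone of positive definite $3\times3$-matrices, with the
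action $Z\mapsto uZu^T$. Let $\orb$ be the quotient of $\SI(\Omega)$ by a torsion-free subgroup of finite
index. The holonomy is strongly irreducible by the Borel density theorem.

The upper triangular group is a minimal parabolic $\bQ$-subgroup. Its diagonal torus has the split part
$\mathrm{diag}(x,1,x^{-1})$ and the anisotropic part $\mathrm{diag}(x,x^{-2},x)$. Write $Z\in\Omega$ as
$u\,\mathrm{diag}(d_1,d_2,d_3)\,u^T$ with $u$ upper triangular and unipotent. Reduction theory \cite[\S17]{Bo}
says that the complement of a compact set in $\orb$ is a finite disjoint union of sets of the following form,
up to rational conjugation: the quotient of a horoball $\{d_1/d_3>c\}$ by a cocompact lattice $\Gamma$ in the
group of upper triangular matrices $u$ with $|u_{11}|=|u_{33}|$. In particular, $\orb$ is strongly tame. Write
\[Z=\begin{pmatrix}2t&b^T\\ b&a\end{pmatrix},\qquad\hbox{so that}\qquad d_1=2t-b\cdot a^{-1}b,\quad d_3=a_{22}.\]
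The horoball is the Siegel cone with $Q(a)=a$ and $g(a)=ca_{22}/2$ over the cone of positive definite
$2\times2$-matrices. Thus the end is radial and NPCC, with $m=2$, and $K$ is a round disk.

The eigenvalue of $u\in\Gamma$ at the vertex is $u_{11}^2=u_{33}^2$, which is also an eigenvalue on $W_0$. So the
transverse weak middle-eigenvalue condition holds. There is no other choice of vertex, since the unipotent
elements of $\Gamma$ have only one common fixed line. For a quasi-joined end, $\clo(K)$ is by definition the join
of a point and a convex set of codimension one. A round disk is not such a join.
\end{proof}

\part{The classification of radial ends}

\section{The group acting on the leaves}\label{sec:leaf}

\subsection{Nilpotent hulls.}
In this subsection $\Gamma$ is any discrete subgroup of $\GL(V)$. Let $H$ be the group of real points of its
Zariski closure, with Lie algebra $\fr h$, and let $\pi:H\to\GL(V')$ be a rational representation. A subset of
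$\Gamma$ is \emph{$\pi$-bounded} if its image is relatively compact in $\GL(V')$. A superscript $0$ denotes the
identity component. The proof below combines Burnside's trace argument with the contraction argument of
Zassenhaus and Auslander; see \cite[Chapter VIII]{Ra}.

\begin{proposition}\label{prop:hull}
Suppose that the eigenvalues of $\Ad\gamma$ on $\fr h$ are bounded on every $\pi$-bounded set. Then there is a
closed, connected, simply connected nilpotent subgroup $N\subset\ker\pi$, normalized by $\Gamma$, whose elements
have positive eigenvalues, with the following properties.
\begin{itemize}
\item[(a)] $\Gamma$ is cocompact in $\hG:=\clo(\Gamma N)$, and $\hG^0$ is nilpotent.
\item[(b)] Every $\pi$-bounded set lies in $N\cK$ for some compact $\cK\subset\hG$.
\end{itemize}
\end{proposition}
\begin{proof}
(I) Let $\sigma$ be the semisimplification of the adjoint representation of $H$. The linear span of
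$\sigma(\Gamma)$ is a semisimple algebra, so its trace form is nondegenerate. Choose a basis $\sigma(\delta_j)$ of it
with $\delta_j\in\Gamma$. When $\gamma$ runs over a $\pi$-bounded set, so do the elements $\gamma^{\pm1}\delta_j$, and
their traces under $\sigma$ are bounded. Hence $\sigma(\gamma^{\pm1})$ is bounded.

Put $R=(\ker\sigma)^0$. The group $\sigma(H)$ is closed and $\ker\sigma/R$ is finite, so $\pi$-bounded sets are
relatively compact in $H/R$. Take the closure of the image of $\Gamma$ in $H/R$, and let $\Delta\subset\Gamma$ be the
preimage of its identity component. Then $\Delta$ is normal in $\Gamma$, and every $\pi$-bounded set lies in finitely
many cosets of $\Delta$.

(II) We show that $\Delta$ is nilpotent. By Engel's theorem, $R$ is the identity component of a nilpotent normal
algebraic subgroup. Thus $R=ZU$, where $Z$ lies in a normal torus, hence is central in $H^0$, and $U$ is normal and
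unipotent. Write $H$ in block triangular form along a composition series of $V$. The diagonal blocks of $U$ are
trivial. Let $\mathcal B$ be a symmetric open neighborhood of $1$ in $H^0$ whose elements have block diagonal parts
within $1/20$ of $1$. The image of $\Delta$ in $H/R$ is dense in a connected group, so $\Delta$ is generated by
$\Delta\cap R\mathcal B$.

Take finitely many of these generators, and write them as $\gamma_i=z_ix_i$ with $z_i\in Z$ and $x_i\in U\mathcal B$.
After conjugating by a block scalar matrix that shrinks the off-diagonal blocks, we have $\|x_i^{\pm1}-1\|\le1/10$.
If $x,x'$ are within $1/10$ of $1$, then
\[\|[x,x']-1\|\le 2\,\|x^{-1}\|\,\|x'^{-1}\|\,\|x-1\|\,\|x'-1\|\le\tfrac14\|x'-1\| .\]
The iterated commutators of the $\gamma_i^{\pm1}$ equal those of the $x_i^{\pm1}$. They therefore tend to $1$
uniformly with their length, and by discreteness they are eventually trivial. So $\Delta$ is locally nilpotent. It is
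solvable, since the derived length of solvable subgroups of $\GL(V)$ is bounded. Discrete solvable linear groups are
finitely generated \cite[Chapter III]{Ra}, so $\Delta$ is nilpotent.

(III) The identity component of the Zariski closure of $\Delta$ is a product $T\times S'$. Here $T$ is a compact
torus, and $S'$ is the simply connected nilpotent group of its elements with positive eigenvalues. Replace $\Delta$ by
the finite-index subgroup $\Delta\cap TS'$. Its projection to $S'$ is discrete, so it is cocompact in the smallest closed
connected subgroup $S\subset S'$ containing it \cite[Chapter II]{Ra}. Then $\Delta$ is cocompact in $TS$, and $\Gamma$
normalizes $T$ and $S$. Put $N=S\cap\ker\pi$.

The group $\Gamma TS$ is closed, contains $\Gamma$ cocompactly, and has identity component $TS$. This gives (a).
For $X$ in the Lie algebra of $S$, the matrix $d\pi(X)$ has real eigenvalues, so it is the principal logarithm of
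$\pi(\exp X)$. Hence $N$ is connected, and a subset of $S$ with relatively compact image under $\pi$ is relatively
compact modulo $N$. With (I), this gives (b).
\end{proof}

\subsection{The main eigenvalue estimate.}
We return to a p-R-end. The group $H$ fixes $v$ and preserves $L$. We apply Proposition \ref{prop:hull} to two
representations:
\[\pi_1(h)=A_h,\qquad \pi_2(h)=\hbox{conjugation by $A_h$ on }\End(W_0).\]
A set is $\pi_2$-bounded exactly when its image in $\PGL(W_0)$ is relatively compact.

\begin{lemma}\label{lem:shrink}
Let $N$ and $\hG$ satisfy the conclusions of Proposition \ref{prop:hull} for $\pi_1$ or $\pi_2$. Then $\hG$ acts
properly on $\tS$, and $N$ acts freely. There is a $\hG$-invariant cone $\Omega_1=\{t>f_1\}\subset\Omega$ with
$f_1:D\to\bR$ convex. The elements of $N$ that act trivially on $W_0$ are unipotent.
\end{lemma}
\begin{proof}
The group $N$ acts on $W_0$ by positive scalars, so $\hG\subset\mathcal G$. Write $\hG=\cK\Gamma$ with $\cK\subset\hG$
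compact. The action of $\hG$ is proper since that of $\Gamma$ is. The action of $N$ is free since $N$ has no nontrivial
compact subgroup. The function
\[f_1=\sup_{h\in\hG}h\cdot f=\max_{h\in\cK}h\cdot f\]
is finite, convex, homogeneous, and $\hG$-equivariant. If $h\in N$ and $A_h=1$, then Lemma \ref{lem:PF} for $\Omega_1$
gives $r(h^{\pm1})=1$. The eigenvalues of $h$ are positive, so they equal $1$.
\end{proof}

By Lemma \ref{lem:PF}, $r(\gamma^{\pm1})$ is bounded on $\pi_1$-bounded sets. So Proposition \ref{prop:hull} applies to
$\pi_1$. Call the resulting group $N_1$, with Lie algebra $\fr n_1$. It is unipotent, hence algebraic and normal in $H$.
It may be too small to be transitive on the leaves, but it lets us apply the proposition a second time.

\begin{lemma}\label{lem:second}
The eigenvalues of $\Ad\gamma$ on $\fr h$ are bounded on every $\pi_2$-bounded set $\Lambda$.
\end{lemma}
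\begin{proof}
We may assume that $\Lambda=\Lambda^{-1}$. One of $r(A_\gamma)$ and $r(A_\gamma^{-1})$ is at least $1$. So it suffices to
bound the norms of the eigenvalues from above and below for those $\gamma\in\Lambda$ with $r(A_\gamma)\ge1$.

Let $\kappa$ be a rational representation of $H$ with kernel $N_1$. For fixed $\delta\in\Gamma$, the set
$\{\gamma\delta\gamma^{-1}\mid\gamma\in\Lambda\}$ is $\pi_1$-bounded, so its image under $\kappa$ is bounded by (b). Hence
conjugation by $\kappa(\gamma^{\pm1})$ is uniformly bounded on the linear span of $\kappa(\Gamma)$. This span contains
$d\kappa(\fr h)$. Thus $\Ad\gamma^{\pm1}$ is bounded on $\fr h/\fr n_1$.

The group $\clo(\Gamma N_1)$ contains a lattice, so it is unimodular: $|\det\Ad\gamma|=1$ on its Lie algebra. This algebra
lies between $\fr n_1$ and $\fr h$. Therefore $|\det(\Ad\gamma|\fr n_1)|$ is bounded away from $0$, and it remains to bound
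the eigenvalues on $\fr n_1$ from above.

Let $r_+\ge1$ and $r_-$ be the largest and smallest norms of the eigenvalues of $A_\gamma$. The ratio $r_+/r_-$ is bounded on
$\Lambda$, and $r(\gamma)=r_+$ by Lemma \ref{lem:PF}. The sum of the generalized eigenspaces of $\gamma$ with norms $\ge r_-$
maps onto $W_0$. So it contains a vector $x$ whose image in $W$ lies in $D$. Let $X\in\fr n_1$ lie in the sum of the
generalized eigenspaces of $\Ad\gamma$ with norms $>r_+/r_-$. Then $Xx$ lies in the sum of those of $\gamma$ with norms
$>r_+$, so $Xx=0$. Since $N_1$ acts freely on $\tS$, we get $X=0$. Thus all the norms on $\fr n_1$ are at most $r_+/r_-$.
\end{proof}

From now on, $N$, $\hG$, and $\Omega_1=\{t>f_1\}$ are the objects given by Proposition \ref{prop:hull} and Lemma
\ref{lem:shrink} for $\pi_2$.

\begin{proposition}\label{prop:trans}
The group $N$ acts simply transitively on each leaf.
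\end{proposition}
\begin{proof}
Let $\ell$ be a leaf; it is $N$-invariant. Let $\Phi\subset\tS$ be compact with $\Gamma\Phi=\tS$. The projective automorphism
group of $K$ acts properly on $K$, so $\{\gamma\mid\gamma\Phi\cap\ell\neq\emptyset\}$ is $\pi_2$-bounded. By (b), $\ell/N$ is
compact. The action is free and proper, and both $\ell$ and $N$ are contractible. So $\ell/N$ is a closed contractible manifold,
which is a point.
\end{proof}

\section{The forms of the p-end-neighborhoods}\label{sec:form}

\subsection{The unipotent case.}
The theorem of J\"orgens, Calabi, and Pogorelov \cite{Po} states that a smooth convex function on $\bR^k$ whose Hessian determinant
is a positive constant is a quadratic polynomial.

\begin{lemma}\label{lem:unip}
Let $\{t>q(a,b)\}$ be a properly convex open cone, with $q:C\times\bR^k\to\bR$. Let $U$ be a connected unipotent Lie group that
preserves it, fixes $(0,0,1)$, preserves the coordinate $a$, and acts simply transitively on each $\{a\}\times\bR^k$. Then, after a
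linear change $b\mapsto b+l(a)$, the cone is some $\Omega(Q,g)$, and $U=N_Q$.
\end{lemma}
\begin{proof}
We may assume that $k\ge1$. Fix $a\in C$ and put $q_a=q(a,\cdot)$. The graph of $q_a$ is an orbit, so $q_a$ is smooth. Each $u\in U$
acts on $\{a\}\times\bR^k$ by a unipotent affine map, and $q_a\circ u-q_a$ is affine. Hence $\det\Hess q_a$ is constant.

By proper convexity, $q_a$ is not affine on any line. So the domain of its Legendre transform has nonempty interior
\cite[Corollary 13.4.2]{Ro}, and this interior lies in the image of $\nabla q_a$. By Sard's theorem, the constant is positive.
Therefore $q_a$ is quadratic. The linear parts of $U$ are unipotent and preserve the positive definite form $\Hess q_a$, so they
are trivial.

It follows that each $X$ in the Lie algebra of $U$ has the form
\[X(a,b,t)=(0,\ P_Xa,\ y_X\cdot b+l_X(a)),\]
and that $X\mapsto P_Xa$ is an isomorphism onto $\bR^k$ for each $a\in C$. The invariance of the graph gives
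\begin{equation}\label{eq:grad}
\nabla q_a(b)\cdot P_Xa=y_X\cdot b+l_X(a).
\end{equation}
Differentiating in $b$, we get $(\Hess q_a)P_Xa=y_X$. So $X\mapsto y_X$ is an isomorphism, and we may write $P_Xa=Q(a)y_X$ and
$l_X(a)=y_X\cdot l(a)$ with $Q$ and $l$ linear in $a$. For $a\in C$, the matrix $Q(a)=(\Hess q_a)^{-1}$ is symmetric and positive
definite. After replacing $b$ by $b+l(a)$, we have $l=0$ and $U=N_Q$. Now \eqref{eq:grad} gives
$q(a,b)=\frac12b\cdot Q(a)^{-1}b+q(a,0)$, and $g=q(\cdot,0)$ is convex.
\end{proof}

\subsection{The proof of Theorem \ref{thm:A}.}
Each $h\in N$ acts on $W_0$ by a scalar $c(h)>0$. If $c\equiv1$, then $N$ is unipotent by Lemma \ref{lem:shrink}. Proposition
\ref{prop:trans} and Lemma \ref{lem:unip} then give (i), with $\Omega_1=\Omega(Q,g)$ and $N=N_Q$. Suppose now that $c\not\equiv1$.
In particular, $m\ge1$.

(I) \emph{An invariant hyperspace.}
Since $N$ is connected and nilpotent with positive eigenvalues, $V$ and $W$ are the direct sums of their generalized weight spaces.
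The space $W_c$ of weight $c$ maps onto $W_0$, so it meets every $L_a$. By Proposition \ref{prop:trans} it contains $L_a$, and so
$W_c=W$. Hence $V=V_c\oplus\bR v$. This splitting is $\Gamma$-invariant, because conjugation by $\Gamma$ preserves $c$. We use it to
identify $V_c$ with $W$. Then the coordinate $t$ is invariant under $\Gamma$ and $N$.

The maps $u(h)=c(h)^{-1}h|W$, $h\in N$, form a unipotent group acting simply transitively on each $L_a$, and
\begin{equation}\label{eq:mult}
f_1(u(h)w)=c(h)^{-1}f_1(w).
\end{equation}
So $f_1$ is smooth and of constant sign on $L_a$. It is not constant on any line of $L_a$, since $\Omega_1$ contains no line. A convex
function bounded above on an affine space is constant, and therefore $f_1>0$.

(II) \emph{The second vertex.}
Let $L^u\ne0$ be the space of vectors of $L$ fixed by $u(N)$. For $e\in L^u$, the derivative $\partial_e\log f_1$ is constant on $L_a$
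by \eqref{eq:mult}, and it is nonzero if $e\ne0$. Thus $L^u$ is a line. Choose $v'\in L^u$ along which $f_1$ decreases on one $L_a$.
Then $v'\in\clo(\Omega_1)$, and so $f_1$ decreases along $v'$ on every $L_a$. The group $\Gamma$ preserves $L^u$ and $\clo(\Omega_1)$,
and hence the ray of $v'$.

Define $\alpha(a)>0$ by $\partial_{v'}\log f_1=-1/\alpha(a)$ on $L_a$. Take coordinates $(a,b,s)$ on $W$ with $v'=(0,0,1)$. Then
\[f_1(a,b,s)=\alpha(a)\exp\frac{q(a,b)-s}{\alpha(a)},\]
where $\alpha$ and $q$ are continuous and homogeneous. Equivalently,
\[\Omega_1=\{a\in C,\ t>0,\ s>f'(a,b,t)\},\qquad f'=q(a,b)-\alpha(a)\log\frac t{\alpha(a)} .\]
The function $f'$ is convex. Dividing it by $|\log t|$ and letting $t\to0$ and $t\to\infty$, we see that $\alpha$ and $-\alpha$ are both
convex. So $\alpha$ is linear.

The section $\{t=\alpha(a)\}$ of $\Omega_1$ is the properly convex cone $\{s>q(a,b)\}$. The connected unipotent group $\ker c$ preserves
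it. By \eqref{eq:mult}, $\ker c$ acts simply transitively on the level set $\{f_1=\alpha(a)\}$ in $L_a$, which is the graph of $q(a,\cdot)$.
Lemma \ref{lem:unip} gives \eqref{eq:log} and $\ker c=N_Q$. This group is normalized by $\Gamma$.

(III) \emph{The second radial structure.}
The graph of $f_1$ over $D$ is also the graph of $f'$ over $D'=C\times\bR^{m-1}\times\bR_+$. This gives an equivariant homeomorphism
$\SI(D)\to\SI(D')$. So $\Gamma$ acts properly discontinuously and cocompactly on $\SI(D')$. The quotient of
$\SI(\{t\ge f_1\})=\SI(\{s\ge f'\})$ by $\Gamma$ is thus the product of its compact boundary with $[0,\infty)$ in two ways, by the segments
to $v$ and by those to $v'$. It has one end, which is the given one. This proves (ii).

Finally, if $c\not\equiv1$, take $h_i\in N$ with $c(h_i)\to0$. By Proposition \ref{prop:hull}(a), there are $\gamma_i\in\Gamma$ with
$A_{\gamma_i}\to0$. For large $i$ we have $r(A_{\gamma_i})<1$ and $r(\gamma_i)=1$, while $r(\gamma_i^{-1})\to\infty$. So the transverse weak
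middle-eigenvalue condition and \eqref{eq:P} both fail. \qed

\part{The uniform middle-eigenvalue condition}

In this part, $\tilde E$ is a p-R-end satisfying \eqref{eq:P}, unless we say otherwise. By Section \ref{sec:form} and Lemma \ref{lem:norm},
we have $N=N_Q$ and $\hG=N\rtimes G$, where $G$ is the closed group of elements of $\hG$ of the form \eqref{eq:levi}. The group $G$ acts
properly and cocompactly on $K$, which we identify with the subset $\{b=0\}$ of $\tS$.

\section{Estimates near the boundary of the base}\label{sec:est}

Since $\hG$ acts properly and cocompactly on $\tS$, averaging a cutoff function gives a positive, continuous, homogeneous, $\hG$-invariant
function $\rho$ on $D$. Being $N$-invariant, it is a function on $C$. There is a compact set $\Phi\subset\{\rho=1\}\subset C$ such that every
$a\in C$ has the form $\rho(a)A_\gamma x$ with $\gamma\in\Gamma$ and $x\in\Phi$.

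\begin{lemma}\label{lem:rho}
The function $\rho$ extends continuously by $0$ to $\Bd C$. For $a\in C$ and $\xi\in\clo(C)-\{0\}$, we have $\rho(a+s\xi)\to\infty$ as
$s\to\infty$.
\end{lemma}
\begin{proof}
Let $A_i=A_{\gamma_i}$. If $A_i$ is bounded in $\End(W_0)$, then $r(A_i^{-1})$ is bounded by Lemma \ref{lem:PF} and \eqref{eq:P}. So
$|\det A_i|$ is bounded away from $0$, and $A_i^{-1}$ is bounded. Also, since $C$ is properly convex, $A_i$ is bounded as soon as $A_ix_i$ is
bounded for some $x_i$ in a compact subset of $C$.

Suppose that $a_i=\rho(a_i)A_ix_i$, with $x_i\in\Phi$, converges to a point of $\Bd C$, and that $\rho(a_i)\ge\epsilon>0$. Then $A_i$ is bounded,
so a subsequence converges to an automorphism of $C$. It follows that the limit of $a_i$ lies in $C$, a contradiction.

Suppose that $a+s_i\xi=\rho_iA_ix_i$ with $x_i\in\Phi$, $s_i\to\infty$, and $\rho_i$ bounded. Both $A_i^{-1}a$ and $\rho_ix_i-A_i^{-1}a$ lie in
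$\clo(C)$, so $A_i^{-1}a$ is bounded. Then $A_i^{-1}$ and $A_i$ are bounded, and hence so is $a+s_i\xi$. This is again a contradiction.
\end{proof}

Fix $e\in C$. The map $(\xi,s)\mapsto\xi+se$ is a homeomorphism from $\Bd C\times[0,\infty)$ to $\clo(C)$.

\begin{lemma}\label{lem:holder}
There is $\delta\in(0,1)$ such that $\rho(\xi+se)=O(s^\delta)$, uniformly for bounded $\xi\in\Bd C$ and bounded $s>0$. Moreover,
\eqref{eq:umec} holds.
\end{lemma}
\begin{proof}
There is $\epsilon\in(0,1/2)$ such that
\[\rho(\xi+s(a-\xi))\le\rho(a)/2\quad\hbox{whenever }\xi\in\Bd C,\ a-\xi\in C,\ 0<s\le\epsilon .\]
Indeed, by invariance and homogeneity we may assume that $a\in\Phi$. Then $\xi$ is bounded, and the claim follows from the uniform continuity
of $\rho$ on compact subsets of $\clo(C)$. Applying it to $a=\xi+\epsilon^ke$ for $k=0,1,\dots$ gives the estimate, with $\epsilon^\delta=1/2$.

Let $A=A_\gamma$ and $r_-=1/r(A^{-1})$. Take a nonzero form $\varphi\ge0$ on $C$ with $\varphi\circ A=r_-\varphi$. Write
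$A^ke/\|A^ke\|=\xi_k+s_ke$. Applying $\varphi$ gives $s_k\le r_-^k/\|A^ke\|$. Hence
\[\frac{\rho(e)}{\|A^ke\|}=\rho(\xi_k+s_ke)=O\Big(\frac{r_-^{k\delta}}{\|A^ke\|^\delta}\Big).\]
Taking $k$-th roots, we get $r(A)^{1-\delta}r_-^\delta\ge1$. That is, $\log r(A)\ge\delta\leng_K(\gamma)$. In particular $r(A^{\pm1})\ge1$. So
$r(\gamma)=r(A)$ and $\log r(A)\le\leng_K(\gamma)$.
\end{proof}

The group $G$ acts on $W_0\oplus\bR$ by $(a,t)\mapsto(Aa,t+\tau(a))$, and $g$ is equivariant for this action.

\begin{lemma}\label{lem:bdry}
Suppose that $G$ is discrete. Then every continuous homogeneous equivariant function on $C$ extends continuously to $\clo(C)$, and all these
functions agree on $\Bd C$.
\end{lemma}
\begin{proof}
A partition of unity on $K/G$ gives a smooth homogeneous equivariant function $g_0$. For $a\in C$, define a norm on $W_0$ by
\[|x|_a=\inf\{\lambda>0\mid\lambda a\pm x\in C\}.\]
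The Hessian of $g_0$ is invariant. By cocompactness and homogeneity, $|\Hess_ag_0(x,x)|=O(\rho(a)|x|_a^2)$. Since $|e|_{\xi+se}\le1/s$,
Lemma \ref{lem:holder} gives
\[\frac{d^2}{ds^2}\,g_0(\xi+se)=O(s^{\delta-2}).\]
Integrating twice from $s=1$, we see that $g_0(\xi+se)$ converges as $s\to0$, uniformly for bounded $\xi$. So $g_0$ extends continuously. Any
other function as in the statement differs from $g_0$ by an invariant homogeneous function, which is $O(\rho)$.
\end{proof}

\section{The NPCC ends}\label{sec:npcc}

In this section $m\ge1$. Let $\fr j=\fr n\oplus\fr g$ be the Lie algebra of $\hG=N\rtimes G$. It is nilpotent by Proposition \ref{prop:hull}(a).

\begin{proposition}\label{prop:disc}
We have $C=\{a\mid Q(a)\hbox{ is positive definite}\}$ and $|\det B|=1$ on $G$. The group $G$ is discrete, $\hG=\Gamma N$, and $\Gamma\cap N$ is a
lattice in $N$.
\end{proposition}
\begin{proof}
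(I) \emph{Determinants.}
Let $\fr z$ be the center of $\fr j$. The preimage of $\Gamma\cap\hG^0$ in the universal cover of $\hG^0$ is a lattice, and it meets the center in a
lattice \cite[Proposition 2.17]{Ra}. Conjugation by $\Gamma$ preserves both lattices. So $|\det\Ad|=1$ on $\fr j$ and on $\fr z$, first for $\Gamma$
and then, by cocompactness, for $\hG$.

Let $\fr j_u$ be the set of nilpotent matrices in $\fr j$. It is the common kernel of the finitely many weights of $\fr j$ on $V\otimes\mathbb C$. Since
$\hG$ permutes these weights, it acts on $\fr j/\fr j_u$ through a finite group. Hence $|\det\Ad|=1$ also on $\fr j_u$ and on $\fr z_u=\fr z\cap\fr j_u$.

Since $\fr n$ is an abelian ideal and $\fr g$ is a subalgebra, $\fr z_u=(\fr z\cap\fr n)\oplus(\fr z_u\cap\fr g)$. Since $\fr j$ is nilpotent,
$\fr z\cap\fr n\ne0$. For $Y\in\fr g$, write $A_Y$ and $B_Y$ for its blocks. By properness, a nontrivial unipotent one-parameter subgroup of $G$ fixes no
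point of $K$. Thus
\begin{equation}\label{eq:free}
A_Ya\neq0\quad\hbox{for all }a\in C\hbox{ and }0\neq Y\in\fr j_u\cap\fr g .
\end{equation}

(II) \emph{We claim that $\fr j_u=\fr n$.}
Otherwise, the image $\fr u$ of $\fr j_u$ in $\End(W_0)$ is nonzero by \eqref{eq:free}. If $x\in\clo(C)$, $Y\in\fr u$, and $Yx\ne0$, then the leading
coefficient of the polynomial $\exp(sY)x$ is a nonzero vector of $\clo(C)$ proportional to some $Y^kx$ with $k\ge1$. Repeating this step, which must
stop by Engel's theorem, we find
\[0\neq\xi\in\clo(C)\cap\fr uW_0\quad\hbox{with}\quad\fr u\xi=0 .\]

For $a\in C$, define a norm on $\fr z_u$ by
\[\|X_y+Y\|_a=\Big(\frac{y\cdot Q(a)y}{\rho(a)}\Big)^{1/2}+|A_Ya|_a,\qquad X_y\in\fr z\cap\fr n,\quad Y\in\fr z_u\cap\fr g .\]
It depends continuously on the ray of $a$, and $\|\Ad(h)X\|_{A_ha}=\|X\|_a$ for $h\in G$ by Lemma \ref{lem:norm}. By (I), the volume of its unit ball is a
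continuous $G$-invariant function on $K$. So this volume is bounded.

Now move along $a+s\xi$, with $s\to\infty$. The second term does not increase, because
$|A_Y(a+s\xi)|_{a+s\xi}=|A_Ya|_{a+s\xi}\le|A_Ya|_a$. If $X_y$ is central, then $B^Ty=y$ on $G^0$. So the linear form $x\mapsto y\cdot Q(x)y$ is
$G^0$-invariant, and it vanishes at $\xi\in\fr uW_0$. By Lemma \ref{lem:rho}, the first term tends to $0$. Since $\fr z\cap\fr n\ne0$, the volume of the
unit ball tends to $\infty$. This contradiction proves the claim.

(III) By (I), (II), and Lemma \ref{lem:norm}, we have $|\det B|=1$. So $(\det Q)^{1/m}$ is invariant and homogeneous, and hence it is $O(\rho)$. By Lemma
\ref{lem:rho}, $\det Q$ vanishes on $\Bd C$. Thus $C$ is open and closed in the convex set where $Q$ is positive definite, and the two sets are equal. Since $C$
contains no line, $Q$ is injective.

Let $Y\in\fr g$. It acts on $\fr n$ by $-B_Y^T$, so $B_Y$ is nilpotent. From $Q(A_Ya)=B_YQ(a)+Q(a)B_Y^T$ and the injectivity of $Q$, we see that $A_Y$ is nilpotent.
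So $Y\in\fr j_u\cap\fr g=0$. Thus $G$ is discrete and $N$ is open in $\hG$. The remaining statements follow, since $\Gamma$ is cocompact in $\hG=\clo(\Gamma N)$.
\end{proof}

We use two classical theorems. A discrete linear group acting cocompactly on a properly convex open cone acts semisimply (Vey \cite{Vey}). A real algebraic
group acting semisimply is closed under transposition for some inner product (Mostow \cite{Mos}).

\begin{proposition}\label{prop:sym}
The cone $C$ is symmetric. The image of $\Gamma$ in $\mathrm{Aut}(\Gamma\cap N)$ has finite index in the group of integer points of its Zariski closure.
\end{proposition}
\begin{proof}
Identify $W_0$ with a space of symmetric matrices by $Q$. Then $K$ is a closed subset of the space of positive definite matrices of determinant one, and
$\SL_\pm(m,\bR)$ acts properly on the latter. Choose coordinates so that $\Gamma\cap N=\{n_y\mid y\in\bZ^m\}$. The matrices $B$ then form a group
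$G_1\subset\GL(m,\bZ)$, the inverse transpose of the image in the statement.

Let $H_1$ be the group of real points of the Zariski closure of $G_1$. It preserves $Q(W_0)$, so it acts properly on $K$. Since $G_1$ acts cocompactly on $K$,
it is cocompact in $H_1$. Hence it has finite index in the discrete group $H_1\cap\GL(m,\bZ)$.

The group $H_1$ has finitely many components. Let $H_c$ be a maximal compact subgroup. It fixes a point of $K$, and by maximality it is the full stabilizer of that
point. A torsion-free subgroup of finite index in $G_1$ acts freely and cocompactly on both contractible manifolds $H_1/H_c$ and $K$, so they have the same dimension.
The orbit $H_1/H_c\subset K$ is therefore open and closed, and $H_1^0$ is transitive on $K$.

Let $H_2\subset\GL(W_0)$ be generated by the image of $H_1^0$ and the positive scalars. It is transitive on $C$. The group generated by the image of $G_1$ and the
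scalar $2$ is discrete and acts cocompactly on $C$. By the theorems of Vey and Mostow, $H_2^T=H_2$ for some inner product. The open dual cone $C^*$ is an orbit of
$H_2^T$, by Vinberg's equivariant diffeomorphism $C\to C^*$ \cite{Vin}. Also $C\cap C^*\ne\emptyset$: otherwise a separating vector $x\neq0$ would satisfy
$x\in\clo(C^*)$ and $-x\in\clo(C)$, so that $x\cdot x\le0$. Hence $C=C^*$.
\end{proof}

\section{The proof of Theorem \ref{thm:B}}\label{sec:proofB}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Condition \eqref{eq:umec} holds by Lemma \ref{lem:holder}.

\emph{CA ends.}
Here $W_0=\bR$ and $g$ is linear. In suitable coordinates, $\Omega_1=\{a>0,\ 2at>|b|^2\}$. The invariance of $\rho$ gives $A=1$ on $G$, so $B$ is orthogonal and
$\tau=0$. Thus $\Gamma$ is a cocompact group of Euclidean isometries, acting in the standard way on a horoball, and $\tilde E$ is a cusp.

\emph{NPCC ends.}
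Propositions \ref{prop:disc} and \ref{prop:sym} and Lemma \ref{lem:bdry} give all the items of Definition \ref{def:siegel}.

Conversely, consider an end of arithmetic Siegel type, or an end from Example \ref{ex:arith}. Then $|\det B|=1$ and $Q$ is injective. The norm $\|A^k\|$ is comparable to
$\|A^ke\|$, and hence to $\|B^kQ(e)(B^k)^T\|$ and to $\|B^k\|^2$. So $r(\gamma)=r(A)=r(B)^2$. Since $r(B^{-1})\le r(B)^{m-1}$, condition \eqref{eq:P} holds, and therefore
so does \eqref{eq:umec}. In particular, the ends of Example \ref{ex:arith} are of arithmetic Siegel type, and they realize every even $n\ge4$.

\emph{PC ends.}
Here $m=0$, $G=\Gamma$, and $\Omega=\{t>f(a)\}$. We first improve $\rho$. By \eqref{eq:umec} and Cramer's rule, $\|A_\gamma^{-1}\|$ is bounded by a polynomial in
$\|A_\gamma\|$. The $A_\gamma$ form a discrete group, and $\gamma\mapsto A_\gamma$ has finite kernel. So the number of $\gamma$ with $\|A_\gamma\|\le x$ grows at most
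polynomially in $x$. Take a basis $\varphi_j$ of $W_0^*$ inside $C^*$. Since $\varphi_j(A_\gamma a)$ is comparable to $\|A_\gamma\|$, locally uniformly in $a$, the series in
\[\rho(a):=\Big(\sum_{\gamma,j}\varphi_j(A_\gamma a)^{-p}\Big)^{-1/p}\]
converges with all its derivatives for large $p$. We use this invariant homogeneous function from now on. Its Hessian in a direction $x$ is $-(p+1)\rho(a)$ times the
variance of the numbers $\varphi_j(A_\gamma x)/\varphi_j(A_\gamma a)$, for weights proportional to the terms of the series. This is negative unless $x\in\bR a$.

Let $g_0$ be as in Lemma \ref{lem:bdry}, and put $h_\pm=g_0\pm k\rho$. By cocompactness, for large $k$,
\begin{itemize}
\item $h_-\le f-\rho$ and $f<h_+$, and $h_+-\rho$ is concave;
\item $h_-$ and $-h_+$ have positive definite Hessians transversally to the rays.
\end{itemize}
By Lemma \ref{lem:bdry}, the functions $f$ and $h_\pm$ extend continuously to $\clo(C)$ with the same boundary values. So $\SI(\{f<t<h_+\})$ is an invariant generalized
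lens whose closure misses the vertex, and $\torb$ is the interior of the cone over it.

\emph{T-ends.}
Let $\mu$ be the linear form that defines the hyperspace of the ideal boundary and is positive on $\Omega$. The ideal boundary is an open subset of the relative interior
of $\SI(\clo(\Omega)\cap\ker\mu)$. The group $\Gamma$ acts cocompactly on the former and preserves the Hilbert metric of the latter, so the two are equal.

The image $C$ of the open dual cone $\Omega^*$ in $V^*/\bR\mu$ is dual to $\clo(\Omega)\cap\ker\mu$. By Vinberg's diffeomorphism, $\Gamma$ acts properly discontinuously and
cocompactly on $\SI(C)$. The dual action satisfies \eqref{eq:P}. These are the only properties used for PC ends, so that argument applies to $\Omega^*=\{t>f(a)\}$ with $v=\mu$.

Let $\Omega_2\subset V$ be the open dual of the cone $\{h_-<t<h_+\}$. It is properly convex and invariant, and it contains the cone over the ideal boundary. Its part in
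$\{\mu>0\}$ lies in $\Omega$, since $h_-\le f$. A point of $\Bd\Omega_2\cap\{\mu=1\}$ is a linear form $\varphi$ on $W_0$ such that $\varphi+h_-\ge0$ on $\clo(C)$, with
equality at some $\xi\neq0$. If $\xi\in\Bd C$, then $h_-(\xi)=f(\xi)$, and the subadditivity of $f$ gives
\[0\le(\varphi+h_-)(e+s\xi)\le\varphi(e)+f(e)-\rho(e+s\xi).\]
This contradicts Lemma \ref{lem:rho} for large $s$. So $\xi\in C$ and $\varphi=-dh_-(\xi)$. Conversely, every form $-dh_-(\xi)$ with $\xi\in C$ is such a point.

Thus the part of $\Bd\SI(\Omega_2)$ in $\{\mu>0\}$ is the hypersurface dual to the graph of $h_-$. It is a smooth strictly convex cell with compact quotient. The same argument,
with $h_+$ and the concave function $h_+-\rho$, applies in $\{\mu<0\}$. Finally, the supporting hyperplanes of the graphs of $g_0\mp k'\rho$, for $k\le k'\le\infty$, parametrize the
two closed halves equivariantly by $\SI(C)\times[k,\infty]$, with $k'=\infty$ giving the ideal boundary. So $\SI(\Omega_2)$ is a lens with compact quotient.
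\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:adm}]
In case (iii), $K$ is noncompact and $B$ determines $A$. So $\Gamma$ acts on its abelian normal subgroup $\Gamma\cap N_Q\cong\bZ^m$ through an infinite group. In particular $m\ge2$,
and $n=\dim W_0+m\ge4$. An abelian normal subgroup of a hyperbolic group is finite unless the group is virtually cyclic. Hence an abelian normal subgroup of an admissible group is
finitely generated and has a centralizer of finite index.
\end{proof}

\begin{remark}
In Example \ref{ex:arith}, one may replace $\tau=0$ by any cocycle of $G$ with values in $W_0^*$. Indeed, the proofs of the estimate in Lemma \ref{lem:holder} and of Lemma
\ref{lem:bdry} apply with $\rho=(\det Q)^{1/m}$. They give an equivariant function $g_0$ that is continuous on $\clo(C)$. The supremum $g$ of the linear forms below $g_0$ is finite,
convex, and equivariant, and $\Omega(Q,g)$ is the required cone. So every class in $H^1(G,W_0^*)$ is realized by an end of arithmetic Siegel type.
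\end{remark}

\begin{thebibliography}{99}

\bibitem{Ab} A. Ablondi, `Affine deformations of divisible convex cones and affine spacetimes', arXiv:2506.12172.

\bibitem{BCL} S. Ballas, D. Cooper, and A. Leitner, `Generalized cusps in real projective manifolds: classification',
\emph{J. Topol.} 13 (2020), 1455--1496.

\bibitem{BF} M. Bobb and J. Farre, `Affine laminations and coaffine representations', arXiv:2404.14284.

\bibitem{Bo} A. Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, Paris, 1969.

\bibitem{Ca} Y. Carri\`ere, `Flots riemanniens', \emph{Ast\'erisque} 116 (1984), 31--52.

\bibitem{Ch13} S. Choi, `The classification of radial and totally geodesic ends of properly convex real projective orbifolds',
arXiv:1304.1605.

\bibitem{ChI} S. Choi, `A classification of radial or totally geodesic ends of real projective orbifolds I: a survey of results',
\emph{Adv. Stud. Pure Math.} 73 (2017), 69--134.

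\bibitem{ChII} S. Choi, `A classification of ends of properly convex real projective orbifolds II: properly convex radial ends and
totally geodesic ends', arXiv:1501.00352.

\bibitem{ChIII} S. Choi, `A classification of radial and totally geodesic ends of properly convex real projective orbifolds III: the
convex but nonproperly convex and non-complete-affine radial ends', arXiv:1507.00809.

\bibitem{ChB} S. Choi, \emph{Real projective orbifolds with ends and their deformation theory: the deformation theory for nicest ones},
arXiv:2503.00438.

\bibitem{CLT} D. Cooper, D. Long, and S. Tillmann, `On convex projective manifolds and cusps', \emph{Adv. Math.} 277 (2015), 181--251.

\bibitem{CLT18} D. Cooper, D. Long, and S. Tillmann, `Deforming convex projective manifolds', \emph{Geom. Topol.} 22 (2018), 1349--1404.

\bibitem{CM} M. Crampon and L. Marquis, `Finitude g\'eom\'etrique en g\'eom\'etrie de Hilbert', \emph{Ann. Inst. Fourier} 64 (2014),
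2299--2377.

\bibitem{Fl} B. Fl\'echelles, `On cusp holonomies in strictly convex projective geometry', arXiv:2512.00197.

\bibitem{FG} D. Fried and W. Goldman, `Three-dimensional affine crystallographic groups', \emph{Adv. Math.} 47 (1983), 1--49.

\bibitem{Mor} D. W. Morris, \emph{Introduction to arithmetic groups}, Deductive Press, 2015.

\bibitem{Mos} G. D. Mostow, `Self-adjoint groups', \emph{Ann. of Math.} 62 (1955), 44--55.

\bibitem{NS} X. Nie and A. Seppi, `Affine deformations of quasi-divisible convex cones', arXiv:2009.12311.

\bibitem{Po} A. V. Pogorelov, `On the improper convex affine hyperspheres', \emph{Geom. Dedicata} 1 (1972), 33--46.

\bibitem{Ra} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, Berlin, 1972.

\bibitem{Ro} R. T. Rockafellar, \emph{Convex analysis}, Princeton University Press, 1970.

\bibitem{Sa} I. Satake, \emph{Algebraic structures of symmetric domains}, Iwanami Shoten and Princeton University Press, 1980.

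\bibitem{Vey} J. Vey, `Sur les automorphismes affines des ouverts convexes saillants', \emph{Ann. Scuola Norm. Sup. Pisa} (3) 24 (1970),
641--665.

\bibitem{Vin} \`E. B. Vinberg, `The theory of convex homogeneous cones', \emph{Trans. Moscow Math. Soc.} 12 (1963), 340--403.

\end{thebibliography}

\end{document}
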